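\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcounter{statement}
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{prop}[statement]{Proposition}
\newtheorem{corollary}[statement]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[statement]{Remark}
\newtheorem*{claim*}{Claim}
\def\rk{\operatorname{rk}}
\def\ch{\operatorname{ch}}
\def\Pic{\operatorname{Pic}}
\def\Cliff{\operatorname{Cliff}}
\def\gon{\operatorname{gon}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}

\title{The rank $2$ Brill--Noether theorem for curves on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which rank $2$ Brill--Noether loci are non-empty on a smooth curve generating the Picard group of a $K3$ surface, in every genus and degree. The answer agrees with that of a direct sum of two line bundles. From five sections on it is nevertheless attained by stable bundles, whose Brill--Noether number is negative in large genus.
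\end{abstract}

\maketitle

The Brill--Noether Theorem says that a general complex curve of genus $g$ has a line bundle of degree $d$ with at least $j+1$ sections precisely when
$$d\geq d_j:=g+j-\Bigl\lfloor \frac{g}{j+1}\Bigr\rfloor .$$
Lazarsfeld \cite{La} showed that the same holds for every smooth curve $C\in |H|$ on a $K3$ surface $X$ with $\Pic(X)=\mathbb Z\cdot H$ and $H^2=2g-2$, and that the general such curve is a Petri curve.

\vskip 3pt

The corresponding problem in rank $2$ asks for which $(d,k)$ there is a semistable bundle of degree $d$ with at least $k$ sections. By Serre duality one may assume $d\leq 2g-2$. The cases $k\leq 3$ are well understood, see \cite{BBN} and the references there. For larger $k$ there are existence results when the Brill--Noether number
$$\rho(2,d,k)=4g-3-k(k-d+2g-2)$$
is large enough \cite{T}, and the case $k=4$ is studied in \cite{GMN}. On a $K3$ surface, the bundles of Mukai and Voisin \cite{V}, which have degree $2g-2$ and $\lfloor g/2\rfloor+2$ sections, show that the sign of $\rho$ does not decide the question; see also \cite{FO}. In the other direction, Bakker and Farkas \cite{BF} proved Mercat's inequality $d\geq 2d_1+2(k-4)$ for the curves $C\in |H|$, and Feyzbakhsh and Li \cite{FL} obtained bounds in every rank. Mercat's inequality is sharp for $k=4$ and for $k=\lfloor g/2\rfloor+2$, but it leaves a wide gap in between. We solve the problem completely for these curves.

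\begin{theorem}\label{main}
Let $X$ be a $K3$ surface with $\Pic(X)=\mathbb Z\cdot H$ and let $C\in |H|$ be a smooth curve of genus $g\geq 4$. Let $k\geq 4$ and $d\leq 2g-2$. Then $C$ carries a semistable bundle of rank $2$ and degree $d$ with at least $k$ sections if and only if
$$d\geq d_1+d_{k-3}.$$
When $k\geq 5$, the bundle can be chosen stable.
\end{theorem}

In other words, if $4\leq h^0(E)\leq h^1(E)$, then the optimal inequality for a semistable rank $2$ bundle $E$ is
$$h^1(E)\leq \Bigl\lfloor \frac g2\Bigr\rfloor+\Bigl\lfloor \frac{g}{h^0(E)-2}\Bigr\rfloor .$$
This implies Mercat's inequality and is usually much stronger. For instance, a semistable bundle of degree at most $4g/3$ has at most $7$ sections, whereas Mercat's inequality allows about $g/6$.

\vskip 3pt

The main content of Theorem \ref{main} is the existence statement. The number $d_1+d_{k-3}$ is the degree of a direct sum of a pencil and a $\mathfrak g^{k-3}_{d_{k-3}}$, which is unstable for $k\geq 5$. A parameter count gives no reason to expect stable bundles with the same invariants, because
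$$\rho(2,d_1+d_{k-3},k)=-\frac{(k-4)^2}{2(k-2)}\,g+O(k).$$
In genus $g=6m$, for example, we obtain Petri curves carrying stable bundles of degree $7m+3$ with five sections and $\rho=-m-3$. Thus the failure of the rank $2$ Brill--Noether prediction on $K3$ surfaces begins with five sections.

\begin{corollary}\label{general}
Let $k\geq 4$ and $d\leq 2g-2$. On a general curve of genus $g\geq 4$, the inequality $d\geq d_1+d_{k-3}$ is necessary for the existence of a semistable rank $2$ bundle of degree $d$ with $k$ sections. It is also sufficient if $g\leq 9$ or $g=11$.
\end{corollary}

For general curves of the remaining genera we do not determine the exact range. Our construction has a symmetry exchanging the rank with the number of sections minus the rank, and so it also gives a sharp result in higher rank.

\begin{theorem}\label{dual}
Let $C\in |H|$ be as above and let $3\leq r\leq g/2$. The least degree of a semistable bundle of rank $r$ on $C$ with at least $r+2$ sections is $d_1+d_{r-1}$. It is attained by a stable bundle.
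\end{theorem}

The lower bounds follow from the method of \cite{BF}, once one keeps track of the number of sections. The bundles attaining them are elementary transformations of restrictions of stable bundles on $X$, taken along very special sets of points. We write $M(m,\ell)$ for the moduli space of stable sheaves on $X$ with Mukai vector $(m,H,\ell)$.

\begin{theorem}\label{secant}
Let $3\leq s\leq g/2$ and set
$$a:=\Bigl\lfloor \frac g2\Bigr\rfloor,\qquad b:=\Bigl\lfloor \frac gs\Bigr\rfloor,\qquad e:=a+b-s-2=2g-2-d_1-d_{s-1}.$$
For every smooth $C\in |H|$, each of the spaces $M(2,a)$ and $M(s,b)$ contains a vector bundle $G$ with $s+2$ independent sections whose restrictions to $C$ lie in a subsheaf of $G_{|C}$ of colength $e$.
\end{theorem}

For $s=3$, this asks for five sections of a rank $2$ bundle which fail to generate it at about $5g/6$ points of $C$, although the bundle has only about $g/2$ sections in total. We first maximize the number of such points on the surface. The maximal configurations form a Lagrangian subvariety in a product of two moduli spaces of sheaves and several copies of $X$. If there were fewer than $e$ points, this subvariety would avoid the divisor of non-locally free sheaves in one of the moduli spaces, and we show that it cannot. The Lagrangian property is then used again to place the points on a general $C\in|H|$. Were this impossible, the Jacobians of the curves through these points would contain a family of proper abelian subvarieties, which a monodromy argument excludes.

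\section{Lazarsfeld--Mukai bundles and the lower bound}

Throughout, $X$ is a complex $K3$ surface with $\Pic(X)=\mathbb Z\cdot H$ and $H^2=2g-2\geq 6$, and $\sigma$ is a symplectic form on $X$. The Mukai vector of a sheaf $G$ is $v(G)=(\rk G,c_1(G),\chi(G)-\rk G)$. Stability on $X$ means slope stability. By \cite{M1}, a stable sheaf with Mukai vector $(m,cH,\ell)$ satisfies
\begin{equation}\label{mukai}
m\ell\leq c^2(g-1)+1.
\end{equation}

We begin with a numerical observation.

\begin{lemma}\label{numerical}
Let $k=s+2\geq 4$ and $N:=\lfloor g/2\rfloor+\lfloor g/s\rfloor$. An integer $\ell$ satisfies $\ell\leq N$ in each of the following cases:
\begin{enumerate}
\item $k\ell\leq 4g-3$;
\item $\ell\leq \lfloor g/k_1\rfloor+\lfloor g/k_2\rfloor$, where $k_1+k_2=k$ and $k_1\geq k_2\geq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\ell>g/2$. It suffices to show that
\begin{equation}\label{round}
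\ell<\frac g2+\frac gs-\Bigl(\frac 12-\frac 1s\Bigr),
\end{equation}
since the right hand side is at most $N+1$. In case (1) we have $k\leq 7$, and \eqref{round} follows from $\frac 4k\leq \frac 12+\frac 1s$ and $\frac 3k>\frac 12-\frac 1s$. Case (2) is clear if $k_2=2$. Otherwise $\ell>g/2$ forces $k_2=3$ and $s=k_1+1\in\{4,5,6\}$. For these values and $g\geq 4$ one has $g\bigl(\frac 16-\frac{1}{s(s-1)}\bigr)>\frac 12-\frac 1s$, which gives \eqref{round}.
\end{proof}

The next proof follows the argument of \cite{BF}.

\begin{prop}\label{lower}
Let $C\in |H|$ be smooth and let $E$ be a rank $2$ bundle on $C$ with $H^0(E^{\vee})=0$, generated by a subspace $V\subset H^0(E)$ of dimension $k\geq 4$. Then $\deg E\geq d_1+d_{k-3}$.
\end{prop}
\begin{proof}
Put $\ell:=k+2g-2-\deg E$. The assertion is that $\ell\leq N$, with $N$ as in Lemma \ref{numerical}. The Lazarsfeld--Mukai bundle $F$ defined by
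$$0\longrightarrow F\longrightarrow V\otimes \O_X\longrightarrow E\longrightarrow 0$$
has $v(F)=(k,-2H,\ell)$ and $H^0(F)=0$. Dualizing the sequence shows that $H^0(F^{\vee}(-H))=H^0(E^{\vee})=0$.

Every non-zero subsheaf $G\subset F$ has negative degree. Indeed, a general projection embeds $G$ in $\O_X^{\oplus \rk G}$, so otherwise $G^{\vee\vee}\subset F$ would be trivial.

If $F$ is stable, then $k\ell\leq 4g-3$ by \eqref{mukai} and we are done. If not, $F$ has a subsheaf with $c_1=-H$ and rank at least $k/2$. Choose a saturated subsheaf $G$ with $c_1(G)=-H$ of maximal rank. All non-zero subsheaves of $G$ and of $F/G$ have negative degree, so both sheaves are stable. Write $v(G)=(k_1,-H,\ell_1)$ and $v(F/G)=(k_2,-H,\ell_2)$. Since there is no non-zero map $F\to \O_X(-H)$, we have $k_1\geq k_2\geq 2$. By \eqref{mukai}, $\ell=\ell_1+\ell_2\leq \lfloor g/k_1\rfloor+\lfloor g/k_2\rfloor$, and Lemma \ref{numerical} applies.
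\end{proof}

\begin{corollary}\label{necessary}
A semistable rank $2$ bundle $E$ on a smooth $C\in |H|$ with at least $k\geq 4$ sections has degree at least $d_1+d_{k-3}$.
\end{corollary}
\begin{proof}
Let $E_0\subset E$ be generated by $k$ independent sections. If $E_0$ has rank $2$ and no trivial summand, we apply Proposition \ref{lower} to it. Otherwise $E$ contains a line bundle with at least $k-1$ sections, so $\deg E\geq 2d_{k-2}\geq d_1+d_{k-3}$ by semistability and \cite{La}.
\end{proof}

\section{Base points of stable bundles on $K3$ surfaces}

We recall the facts on moduli spaces that we need, due to Mukai, O'Grady and Yoshioka \cite{M1}, \cite{M2}, \cite{OG}, \cite{Y}. For $m\geq 1$, the space $M=M(m,\ell)$ is non-empty exactly when $m\ell\leq g$. It is then smooth, projective and irreducible of dimension $2(g-m\ell)$. If it is not a point, it is an irreducible holomorphic symplectic manifold. Its symplectic form $\sigma_M$ can be normalized so that
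\begin{equation}\label{form}
\varphi^*\sigma_M=p_{S*}\bigl(\ch_2(\cG)\cdot \sigma\bigr)
\end{equation}
for every family $\cG$ on $X\times S$ with classifying map $\varphi\colon S\to M$, where $S$ is smooth and projective. If $M$ is a point, both sides vanish.

\begin{lemma}\label{sections}
Let $2\leq m\leq g$, $\ell=\lfloor g/m\rfloor$ and $G\in M(m,\ell)$.
\begin{enumerate}
\item The sheaf $G$ is locally free, $h^0(G)=m+\ell$ and $h^1(G)=h^2(G)=0$.
\item For every subspace $U\subset H^0(G)$, the map $U\otimes \O_X\to G$ has maximal rank at the general point. If $\dim U\neq m$, it has maximal rank outside a finite set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Applying \eqref{mukai} to $G^{\vee\vee}$ gives $G=G^{\vee\vee}$, and $h^2(G)=0$ by stability. If $h^1(G)\neq 0$, there is a non-split extension of $G$ by $\O_X$. It is stable, since a proper saturated subsheaf of positive degree would map isomorphically to $G$. Its Mukai vector $(m+1,H,\ell+1)$ contradicts \eqref{mukai}.

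(2) The image $I$ is globally generated. If $c_1(I)=0$, then $I$ is trivial and hence $I\cong U\otimes \O_X$. If moreover $\dim U<m$, the saturation of $I$ also has degree zero by stability, so $I$ is a subbundle outside a finite set. If $c_1(I)\neq 0$, stability forces $I=G$ outside a finite set.
\end{proof}

We fix $s,a,b,e$ as in Theorem \ref{secant} and put $k:=s+2$ and $M:=M(s,b)$. Note that $a\geq s$ and $b\geq 2$. For $F\in M$ and a subspace $U\subset H^0(F)$ of dimension $k$, Lemma \ref{sections} gives an exact sequence
\begin{equation}\label{four}
0\longrightarrow K\longrightarrow U\otimes \O_X\longrightarrow F\longrightarrow T\longrightarrow 0,
\end{equation}
where $T$ has finite length $j$ and $K$ is locally free of rank $2$. Since $H^0(K)=0$, the bundle $K$ is stable, and
$$K^{\vee}\in M(2,a-e+j).$$
In particular $j\leq e$, by \eqref{mukai}.

\vskip 3pt

From now on $j$ denotes the \emph{largest} length which occurs for any pair $(F,U)$. We set
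$$M':=M(2,a-e+j),\qquad \dim M'=2\rho',\qquad \dim M=2\rho .$$
Let $\cP$ be the projective scheme of triples $(F,U,F\twoheadrightarrow T)$, where $F\in M$, $U\subset H^0(F)$ has dimension $k$, and $T$ is a quotient of length $j$ in which $U$ maps to zero. By the maximality of $j$, the sequence \eqref{four} is exact at every point of $\cP$. Thus $T$ is determined by $(F,U)$, and we have a morphism
$$\cP\longrightarrow M'\times M\times \operatorname{Sym}^j X,\qquad (F,U,T)\mapsto (K^{\vee},F,[T]).$$

\begin{lemma}\label{finite}
This morphism is finite, and every component of $\cP$ has dimension at least $\rho'+\rho+j$.
\end{lemma}
\begin{proof}
The scheme of length $j$ quotients of a rank $s$ bundle on a smooth surface is irreducible of dimension $(s+1)j$, see \cite{EL}. Hence $\cP$ is the zero locus of a section of a bundle of rank $kj$ on an irreducible scheme of dimension $2\rho+k(b-2)+(s+1)j$. Using $\rho=g-sb$ and $\rho'=g-2(k-b+j)$, we find
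$$2\rho+k(b-2)-j=\rho'+\rho+j.$$

Suppose a smooth projective curve $\Gamma$ maps non-constantly to a fibre. The spaces $U$ form a non-constant subbundle $\cU\subset H^0(F)\otimes \O_\Gamma$, so $\deg \cU<0$. The kernels form a bundle $K\boxtimes \cL$, with $\cL\in \Pic(\Gamma)$. Comparing first Chern classes in \eqref{four} on $X\times \Gamma$ gives $2\deg \cL=\deg \cU$. Since the support of $T$ is constant, comparing the numbers $\ch_2\cdot H$ gives $H^2\cdot\deg \cL=0$. This is a contradiction.
\end{proof}

Choose a component of $\cP$ and a smooth projective variety $S$ mapping onto it generically finitely. We may choose $S$ so that there is a universal bundle $\cF$ on $X\times S$ and the cycle $[T]$ equals $x_1+\cdots+x_j$ for morphisms $x_i\colon S\to X$. The sequences \eqref{four} fit into an exact sequence of $S$-flat sheaves
\begin{equation}\label{universal}
0\longrightarrow \cK\longrightarrow \cU\longrightarrow \cF\longrightarrow \cT\longrightarrow 0,
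\end{equation}
where $\cU$ is pulled back from $S$ and $\cK$ is locally free of rank $2$. Let
$$\Phi\colon S\longrightarrow M'\times M\times X^j$$
be the induced morphism. The following is an instance of Mumford's argument on two-forms and zero-cycles \cite{Mu}.

\begin{prop}\label{lagrangian}
The subvariety $\Phi(S)$ is Lagrangian for the symplectic form $\sigma_{M'}+\sigma_M-\sum_i \mathrm{pr}_i^*\sigma$. The maps $x_i$ are non-constant and pairwise distinct.
\end{prop}
\begin{proof}
By \eqref{universal}, the class $\ch_2(\cK)+\ch_2(\cF)-\ch_2(\cT)$ is pulled back from $S$, and $\ch_2(\cT)$ is the sum of the graphs of the $x_i$. By \eqref{form}, the symplectic form pulls back to zero on $S$. Lemma \ref{finite} shows that $\Phi(S)$ has at least half the dimension of the ambient space, so it is Lagrangian.

If $\Lambda$ is a Lagrangian subspace of a direct sum $T_1\oplus T_2$ of symplectic spaces, then
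\begin{equation}\label{coiso}
\mathrm{pr}_1(\Lambda)^{\perp}=\Lambda\cap T_1\subset \mathrm{pr}_1(\Lambda).
\end{equation}
So the image of $\Phi(S)$ in any subproduct is coisotropic. A point is not coisotropic in $X$. No subvariety of the diagonal is coisotropic in $X\times X$, because the diagonal is a proper symplectic submanifold. This proves the last assertion.
\end{proof}

We can now show that the bound $j\leq e$ is attained.

\begin{prop}\label{maximal}
One has $j=e$.
\end{prop}
\begin{proof}
Suppose $j<e$. Then $M(2,a-e+j+1)$ is non-empty of dimension $2\rho'-4$. Take a sheaf $G$ in this space, a point $x$ at which $G$ is locally free, and a quotient $G\to \O_x$. The kernels lie in $M'$, and each of them arises in finitely many ways. They therefore form a family of dimension $2\rho'-1$, whose closure is a non-zero effective divisor $D\subset M'$ consisting of sheaves which are not locally free. The image $Y$ of $S$ in $M'$ is a closed subvariety disjoint from $D$.

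Let $q$ be the Beauville--Bogomolov form of $M'$ and let $A$ be an ample class. Since $q(A,D)>0$, there is $t\in \mathbb C$ with $q(A+tD)=0$. By the theorem of Verbitsky and Bogomolov \cite{Bo}, $(A+tD)^{\rho'+1}=0$. Restricting to $Y$ gives $A_{|Y}^{\rho'+1}=0$, so $\dim Y\leq \rho'$.

By \eqref{coiso}, it follows that $\dim Y=\rho'>0$ and that the general tangent space of $\Phi(S)$ is the direct sum of its projections to $M'$ and to $M\times X^j$. Comparing dimensions, we obtain
$$\Phi(S)=Y\times Y',$$
where $Y'$ is the image of $S$ in $M\times X^j$.

\begin{claim*}
There is a smooth projective curve $\Gamma\to S$ along which the bundle $F$ and the quotient $F\twoheadrightarrow T$ are constant, but $K$ is not.
\end{claim*}

For $j=0$ this is immediate from the product decomposition, so let $j>0$. Choose irreducible curves $\Gamma_1\subset Y$ and $\Gamma_2\subset Y'$ such that the $x_i$ remain non-constant and pairwise distinct on $\Gamma_2$. Let $B\to S$ be a smooth projective surface mapping onto $\Gamma_1\times \Gamma_2$, and replace the two curves by their normalizations. We pull \eqref{universal} back to $X\times B$. After twisting it by a line bundle from $B$, we may assume that $\cF$ comes from $X\times \Gamma_2$. We may also write $\cK=\cK_1\otimes \cL$, where $\cK_1$ comes from $X\times \Gamma_1$ and $\cL\in \Pic(B)$.

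For a sheaf $\cG$ on $X\times B$, put
$$\alpha(\cG):=p_{B*}\bigl(\ch_2(\cG)\cdot H\bigr)\in H^2(B,\mathbb Q),\qquad \beta(\cG):=\int_{X\times B}\ch_3(\cG)\cdot H.$$
With $\lambda:=c_1(\cL)$, we have
$$\alpha(\cK)=\alpha(\cK_1)-(2g-2)\lambda,\qquad \beta(\cK)=\alpha(\cK_1)\cdot \lambda-(g-1)\lambda^2 .$$
As $\alpha(\cK_1)^2=0$, this gives $\alpha(\cK)^2=-(4g-4)\beta(\cK)$. On the other hand, \eqref{universal} shows that $\alpha(\cK)=\sum_i x_i^*H-\alpha(\cF)$ is pulled back from $\Gamma_2$, so its square is zero. Thus $\beta(\cK)=0$. Since $\beta(\cU)=\beta(\cF)=0$ for dimension reasons, we conclude that $\beta(\cT)=0$.

For general $t\in \Gamma_2$, the fibre $B_t$ is smooth and the points $x_i(t)$ are distinct. The restriction of $\cT$ to $\{x_i(t)\}\times B_t$ is a line bundle which is a quotient of a trivial bundle. Its degree $h_i\geq 0$ does not depend on the general point $t$. We compute $\beta(\cT)$ by restricting to $C_0\times B$, for a general $C_0\in |H|$. The restriction of $\cT$ is the sum of these line bundles over the pairs $(i,t)$ with $x_i(t)\in C_0$, and their supports have trivial normal bundle. Therefore
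$$0=\beta(\cT)=\sum_i h_i\cdot \deg_{\Gamma_2}(x_i^*H).$$
All the $x_i$ are non-constant, so all the $h_i$ vanish. The quotient $F\twoheadrightarrow T$ is thus constant on each component of a general $B_t$. A component dominating $\Gamma_1$ is the curve required by the Claim.

\vskip 3pt

On $X\times \Gamma$ we now have an exact sequence
$$0\longrightarrow \cK\longrightarrow \cU\longrightarrow I\boxtimes \O_\Gamma\longrightarrow 0,\qquad I:=\operatorname{Ker}\{F\to T\}.$$
Here $\deg \cU<0$, because $U$ varies. Since $c(I)^{-1}=c(K)$ on $X$, we get $c(\cK)=c(\cU)\cdot c(K)$, and hence
$$c_3(\cK)=\deg (\cU)\cdot c_2(K)=\deg(\cU)\cdot (g+1-a+e-j)\neq 0.$$
This is impossible for a vector bundle of rank $2$.
\end{proof}

\section{Stable bundles of minimal degree}

By Propositions \ref{lagrangian} and \ref{maximal}, a general point $p\in S$ gives a set
$$Z_p=\{x_1(p),\ldots,x_e(p)\}$$
of $e$ distinct points, and $M'=M(2,a)$. We must show that a general curve in $|H|$ contains one of these sets. There is nothing to prove if $e=0$, so in the next two statements we assume $e\geq 1$. Since $s\geq 3$, we have
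\begin{equation}\label{ebound}
1\leq e\leq \frac{5g}{6}-5,
\end{equation}
and in particular $g\geq 8$.

\begin{lemma}\label{monodromy}
Let $Z=Z_p$ for a general $p\in S$. The general member of $|\mathcal I_Z(H)|$ is smooth, and the local system formed by the groups $H^1(C,\mathbb Q)$ of the smooth members is irreducible.
\end{lemma}
\begin{proof}
The maximal minors of $U\otimes \O_X\to F$ generate $\mathcal I_Z(H)$. Hence the general member $C$ is smooth, and the linear system defines a morphism $\varphi\colon \widetilde X\to \Sigma$ from the blow-up of $X$ along $Z$ onto a projective variety $\Sigma$. As $2g-2-e>0$, the image is a surface.

We claim that $\varphi$ is birational. Otherwise $C$ is a cover of degree $m\geq 2$ of a smooth curve $C'$, which carries a line bundle $L$ of degree $d'=(2g-2-e)/m$ with $h^0(L)\geq n+1$, where $n:=g-e-1\geq 4$. If $h^1(L)\leq 1$, the genus of $C'$ is at most $d'-n+1$, so $\gon(C')\leq (d'-n+4)/2$. If $h^1(L)\geq 2$, then $\gon(C')\leq \Cliff(C')+3\leq d'-2n+3$ by \cite{CM}. Multiplying by $m$ and using $m\geq 2$, we find
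$$\gon(C)\leq \max\Bigl\{\frac{e+8}{2},\ 3e-2g+8\Bigr\}.$$
By \eqref{ebound} this is less than $g/2+1$, contradicting $\gon(C)=d_1$.

Irreducibility for a birational linear system is known, compare \cite{CG}. It can be seen as follows. Our local system is the restriction to an open set of the Radon transform of the simple perverse sheaf $\mathrm{IC}_\Sigma$. The Radon transform is an equivalence on perverse sheaves modulo constant ones \cite{Br}, so the local system has at most one non-constant simple constituent. It has no constant constituent, by Deligne's semisimplicity and invariant cycle theorems and the vanishing $H^1(\widetilde X,\mathbb Q)=0$.
\end{proof}

\begin{prop}\label{dominant}
A general curve $C\in |H|$ contains a set $Z_p$ consisting of $e$ distinct points.
\end{prop}
\begin{proof}
Let $S^{\circ}\subset S$ be a dense open set on which $\Phi$ is an immersion, the $x_i$ take distinct values, and $h^0(\mathcal I_{Z_p}(H))$ is constant. The variety
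$$\cJ:=\bigl\{(p,C)\in S^{\circ}\times |H| : C \text{ is smooth and } Z_p\subset C\bigr\}$$
is a non-empty open subset of a projective bundle over $S^{\circ}$. We have to show that the projection $\pi\colon \cJ\to |H|$ is dominant.

Fix $(p,C)\in \cJ$. Let $\Lambda:=d\Phi(T_pS)$, which is a Lagrangian subspace, and let
$$R:=\Lambda\cap \bigoplus_{i=1}^e T_{x_i}C .$$
The form $\sigma$ identifies $N_{C/X}$ with $K_C$. An element $\omega\in H^0(K_C)=T_C|H|$ lies in the image of $d\pi$ if and only if $(\omega(x_i))_i$ lies in the image of $\Lambda\to \bigoplus_i N_{C/X,x_i}$. Since $\Lambda=\Lambda^{\perp}$, the annihilator of the latter image is $R$. Writing $u\colon C^e\to \Pic^e(C)$ for the Abel--Jacobi map, we obtain
\begin{equation}\label{conormal}
(\operatorname{Im} d\pi)^{\perp}=du(R)\subset H^1(\O_C).
\end{equation}
Moreover, $R$ is identified with the kernel of the differential of the natural map $\psi\colon \cJ\to |H|\times M'\times M$.

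After shrinking $\cJ$, we may assume that $\psi$ has constant rank and that $\pi$ is a smooth morphism onto a smooth locally closed subvariety $\cV\subset |H|$. Let $c$ be the codimension of $\cV$. By \eqref{conormal}, $c\leq e<g$. Consider a connected component of a fibre of $\psi$ lying over $C\in \cV$. It maps to $\Pic^e(C)$, and by \eqref{conormal} the differential has the same image $(T_C\cV)^{\perp}$ at every point. An irreducible subvariety of an abelian variety with constant tangent space is a translate of an abelian subvariety. Hence $(T_C\cV)^{\perp}$ is the Lie algebra of a $c$-dimensional abelian subvariety of the Jacobian of $C$.

These Lie algebras vary holomorphically with $C$, and $H^1(C,\mathbb Q)$ has only countably many subspaces. They therefore come from a sub-local system of rank $2c$ on $\cV$. For general $p$, the variety $\cV$ contains a dense open subset of $|\mathcal I_{Z_p}(H)|$. Lemma \ref{monodromy} now forces $c=0$.
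\end{proof}

\begin{proof}[Proof of Theorem \ref{secant}]
For general $C$, take $p$ as in Proposition \ref{dominant}, or any $p$ if $e=0$. The space $U$ fails to generate $F\in M(s,b)$ at the $e$ points of $Z_p\subset C$. Dualizing \eqref{four} gives
$$0\longrightarrow F^{\vee}\longrightarrow U^{\vee}\otimes \O_X\longrightarrow K^{\vee}\longrightarrow \mathcal Ext^2(T,\O_X)\longrightarrow 0.$$
So $U^{\vee}$ injects into $H^0(K^{\vee})$ and fails to generate $K^{\vee}\in M(2,a)$ at the same points. This proves the theorem for general $C$.

By Lemma \ref{sections}, all sheaves $G$ in either moduli space are locally free, with the same number of sections. The data consisting of $C$, $G$, a $k$-dimensional subspace of $H^0(G)$ and a length $e$ quotient of $G_{|C}$ annihilating it are thus parametrized by a projective scheme. Its image in $|H|$ is closed, so it contains every curve.
\end{proof}

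\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Corollary \ref{necessary}. For sufficiency, put $s:=k-2$ and $\delta:=d_1+d_{s-1}$. The inequality $\delta\leq 2g-2$ means that $\lfloor g/2\rfloor+\lfloor g/s\rfloor\geq s+2$, which forces $s\leq g/2$. Since we can twist by effective divisors, it is enough to treat the degrees $\delta$ and $\delta+1$.

Let $k=4$. A general curve of genus $g$ has two distinct pencils $A,A'$ of degree $d_1$. The bundle $A\oplus A'$ and a general positive elementary transformation of it are semistable of the required degrees. Such bundles then exist on every smooth curve, by the properness of the relative moduli space of semistable bundles.

Let $k\geq 5$. Theorem \ref{secant} gives $G\in M(2,a)$, a $k$-dimensional space $V\subset H^0(G)$ and a subsheaf $E\subset G_{|C}$ of degree $2g-2-e=\delta$ containing the restrictions of these sections. As $H^0(G(-H))=0$, we have $V\subset H^0(E)$.

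Let $A\subset E$ be a line subbundle and put $V_A:=V\cap H^0(A)$. Three independent sections generate $G$ outside a finite set, so $\dim V_A\leq 2$. Hence $h^0(E/A)\geq s$, which gives
$$\deg A\leq \delta-d_{s-1}=d_1<\frac{\delta}{2}.$$
Thus $E$ is stable. If $\dim V_A\leq 1$, the same argument gives $\deg A<d_1$. Only finitely many $A$ have $\dim V_A=2$. Indeed, by Lemma \ref{sections} the determinant defines a morphism $\mathrm{Gr}(2,V)\to |H|$. It is finite because it pulls $\O(1)$ back to the Pl\"ucker bundle, and $V_A$ lies in the fibre over $C$. Consequently a general positive elementary transformation of $E$ still has no line subbundle of degree greater than $d_1$. It is stable of degree $\delta+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
For fixed $d$ and $k$, the curves carrying such a bundle form a closed subset of $\mathcal M_g$, so Theorem \ref{main} gives necessity. For $g\leq 9$ and $g=11$, the curves to which Theorem \ref{main} applies are dense in $\mathcal M_g$ by \cite{M3} and \cite{MM}, which gives sufficiency.
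\end{proof}

\subsection{Bundles of rank $r$ with $r+2$ sections.}
Set $\mu_1:=d_2$ and $\mu_m:=(d_1+d_{m-1})/m$ for $m\geq 2$. This sequence is strictly decreasing for $m\leq g$. Indeed $\mu_1>d_1=\mu_2$, and $d_m-d_{m-1}\leq g/m<\mu_m$ for $2\leq m<g$.

\begin{proof}[Proof of Theorem \ref{dual}]
We first show that a semistable bundle $E$ of any rank $r\leq g/2$ with at least $r+2$ sections has slope at least $\mu_r$. Choose $m\leq r$ minimal such that some subspace $V\subset H^0(E)$ of dimension $m+2$ generates a subsheaf $E_1$ of rank at most $m$. By minimality, $E_1$ has rank $m$ and no trivial summand. If $m=1$, then $\deg E_1\geq d_2$. If $m\geq 2$, Proposition \ref{lower} applies to the dual of the kernel of $V\otimes \O_C\to E_1$ and gives $\deg E_1\geq d_1+d_{m-1}$. In both cases $\mu(E)\geq \mu(E_1)\geq \mu_m\geq \mu_r$.

Now let $r\geq 3$ and apply Theorem \ref{secant} with $s=r$. We obtain $G\in M(r,b)$, a space $U\subset H^0(G)$ of dimension $r+2$, and a subsheaf $E\subset G_{|C}$ of slope $\mu_r$ with $U\subset H^0(E)$. If $E$ is not stable, it has a semistable quotient $Q$ of rank $m<r$ and slope at most $\mu_r$. By Lemma \ref{sections}(2), the kernel of $E\to Q$ contains at most $r-m$ independent sections from $U$, except that it may contain $r$ of them when $m=1$. So either $Q$ has at least $m+2$ sections and $\mu(Q)\geq \mu_m>\mu_r$, or $Q$ is a line bundle with at least two sections and $\mu(Q)\geq d_1=\mu_2>\mu_r$. Both are contradictions.
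\end{proof}

\begin{remark}
It is natural to expect that, whenever $r,s\geq 2$ and $rs\leq g$, the least degree of a semistable bundle of rank $r$ with $r+s$ sections on $C\in |H|$ is $d_{r-1}+d_{s-1}$. Theorems \ref{main} and \ref{dual} prove this when $\min(r,s)=2$. We have not proved it in general. The obstacle to extending the construction is Proposition \ref{maximal}, since in rank $r\geq 3$ the sheaves which are not locally free no longer form a divisor.
\end{remark}

\end{document}
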